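# Global Position Regulation of VTOL UAVs using IMU and GPS Measurements, without a Magnetometer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a position controller for VTOL UAVs which uses only the GPS position, the accelerometer and the commanded angular velocity. With one fixed set of gains, the vehicle converges to hover at the desired position from every initial condition, at any prescribed exponential rate and within prescribed thrust limits. The aerodynamic force is unknown and may depend on a steady wind and on the attitude. No hypothesis is placed on the closed-loop motion. Small sensor and actuator errors produce a proportionally small regulation error. The result holds under three inequalities on the thrust limits and the aerodynamic bounds. These inequalities are also necessary, even if the full state and the aerodynamic force are known.

**Keywords:** VTOL, UAV, position control, output feedback, global stability.

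## 1 Introduction

Position control of vertical take-off and landing (VTOL) unmanned airborne vehicles (UAVs) is well developed when the attitude is known. Large domains of attraction are obtained in Hua et al. (2009) and Roza and Maggiore (2014), attitude-dependent aerodynamic forces are treated in Pucci et al. (2015), and global hybrid designs are given in Casau et al. (2019) and Martins et al. (2026). In practice, the attitude has to be inferred from an inertial measurement unit (IMU) and a global positioning system (GPS).

Velocity-aided observers address this estimation problem while accounting for the fact that the accelerometer measures the *apparent acceleration* rather than gravity. Semiglobal results are given in Hua (2010), and a globally exponentially stable hybrid observer in Berkane and Tayebi (2017). These results assume that the apparent acceleration stays away from the direction of the magnetic field. The almost global observer of van Goor et al. (2023) needs no magnetometer, but it requires persistent excitation, which is lost at hover. In closed loop, such hypotheses concern the very motion that the controller has to produce.

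The closest closed-loop result is that of Roberts and Tayebi (2011, 2013), who regulate the position using GPS position and velocity, an accelerometer and a magnetometer. Their theorem, which we quote from the 2011 version, has several restrictions. The gains depend on the initial condition, and initial attitude errors of 180° are excluded. The non-collinearity hypothesis is assumed along the closed-loop solution. The aerodynamic force must be dissipative and independent of the attitude, which rules out wind. Finally, no rate of convergence or robustness estimate is given. More recently, Espíndola and Tang (2025) obtained almost global tracking results with torque inputs and gyro bias. However, they assume measurements of two known constant inertial vectors, and treat the effect of acceleration on the accelerometer as a disturbance.

In this paper we remove these restrictions for the model of Roberts and Tayebi, using a different controller and fewer sensors. The proposed controller 1) converges from all initial conditions with fixed gains; 2) needs no magnetometer, velocity measurement or hypothesis on the motion; 3) rejects steady wind and attitude-dependent drag exactly; 4) achieves any prescribed exponential rate, with a linear gain from small perturbations; and 5) works whenever local exponential regulation of the same class of vehicles is possible at all. To our knowledge, it is the first global result for this problem.

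The controller is periodic. Each cycle begins with a short maneuver whose amplitude vanishes with the regulation error. Two thrust steps in this maneuver reveal the attitude, whatever the aerodynamic force. Near hover the heading estimate is sensitive to noise, but it then acts only on correspondingly small accelerations.

Several ingredients are borrowed. The attitude is extracted by optimization-based in-flight alignment (Wu and Pan, 2013), and the wind is rejected by a conditional integrator (Seshagiri and Khalil, 2005). Alternating observation with stabilization, and scaling the observing input with the state, are established ideas in output feedback for known plants. See Coron (1994), Nešić and Sontag (1998), Shim and Teel (2003) and Andrieu et al. (2024), and Brivadis et al. (2020) for unobservable targets.

## 2 Background

### 2.1 Attitude Representation

The attitude $R\in SO(3)$ maps inertial coordinates to body coordinates. The standard basis is $e_1,e_2,e_3$, with $e_3$ pointing down, and $S(a)b=a\times b$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the induced matrix norm.

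The rotation angle $\angle(R,R')$ of $R'R^\top$ is a distance on $SO(3)$, and $\|R-R'\|\le\angle(R,R')$. If $\dot R=-S(\omega)R$, then $R$ moves with speed $|\omega|$ in this distance, and $n=R^\top e_3$ satisfies $\dot n=(R^\top\omega)\times n$. Differential equations and inequalities are understood almost everywhere.

### 2.2 Bounded Functions

Let $\Pi_M$ be the projection of $\mathbb R^3$ onto the ball of radius $M$ centered at the origin. Given $0<m<M$, we use the smooth saturation $\sigma(y)=\varphi(|y|)\,y/|y|$, where $\varphi\le M$ is smooth and nondecreasing, and $\varphi(t)=t$ for $0\le t\le m$.

Given $k,\lambda>0$, let $H(x)=6\lambda x\,(1+|6\lambda x/k|^2)^{-1/2}$. This is a positive multiple of $x$, and

$$
|H(x)|<k,\qquad \|H'(x)\|\le 6\lambda,\qquad |H(x)|\ge \tfrac1{\sqrt2}\min\{6\lambda|x|,k\}. \tag{1}
$$

Finally, by equivalence of norms, there is an absolute constant $c_0\in(0,1]$ such that

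$$
\int_0^1\big|x_0+x_1t+\tfrac12x_2t^2\big|\,dt\ \ge\ c_0\big(|x_0|+|x_1|+|x_2|\big)\qquad\text{for all }x_0,x_1,x_2\in\mathbb R^3. \tag{2}
$$

## 3 Position Control Using GPS and IMU Measurements

Sections 3.1 and 3.2 state the model and the problem. Section 3.3 describes the attitude extraction, Section 3.4 gives the controller and the main theorem, and Section 3.5 shows that its conditions are necessary.

### 3.1 Equations of Motion

Let $x=p-p_r$ be the position error with respect to a constant reference, and let $v$ be the velocity. The inputs are the thrust per unit mass $u$ and the angular velocity $\omega$. The model is

$$
\dot x=v,\qquad \dot v=ge_3+r,\qquad r=-un+\delta(v,R)+d_f,\qquad \dot R=-S(\omega+d_\omega)R, \tag{3}
$$

where $n=R^\top e_3$, $r$ is the apparent acceleration, and $\delta$ is the aerodynamic force per unit mass. The GPS and the accelerometer provide

$$
x_m=x+d_p,\qquad b=Rr+d_b. \tag{4}
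$$

The measurable signals $d_f,d_\omega,d_p,d_b$ represent gusts, gyro errors, and sensor noise and bias. Their norms are bounded by a constant $\nu$. For $\nu=0$, (3) is the model of Roberts and Tayebi (2011).

The thrust must lie in $[\underline u,\bar u]$, where $0\le\underline u\le g\le\bar u$. Its initial value $u(0)$ is arbitrary in this interval and is regarded as part of the initial condition. Units are fixed throughout.

### 3.2 Problem Formulation

The controller knows only that $\delta$ belongs to the following class, denoted by $\mathcal F(D,L,\kappa)$, where $D,L,\kappa\ge0$.

**Assumption 1 (Aerodynamic Forces).** *The function $\delta$ is continuous and, with $\delta_0(R)=\delta(0,R)$,*

*(a) $v^\top\delta(v,R)\le D|v|$ for all $v$ and $R$;*

*(b) $|\delta(v,R)-\delta_0(R)|\le L|v|$ whenever $|v|\le1$;*

*(c) $|\delta_0(R)-\delta_0(R')|\le\kappa\,\angle(R,R')$.*

Letting $v\to0$ along $\delta_0(R)$ in (a) gives $|\delta_0|\le D$. Thus $D$ bounds the wind force on the vehicle at rest, and $\kappa$ bounds its sensitivity to the attitude. If $D=0$, then $\delta_0=0$ and we set $\kappa=0$. No growth condition is imposed at high speed. The forces in Roberts and Tayebi (2011) satisfy $v^\top\delta\le0$ and $|\delta|\le L|v|^2$ for some $L$, so they belong to $\mathcal F(0,L,0)$.

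We define the force imbalance and the regulation error by

$$
z=ge_3-un+\delta_0(R),\qquad E=|x|+|v|+|z|. \tag{5}
$$

Then $E=0$ exactly when the vehicle is in a hover equilibrium at $p_r$. The objective is to drive $E$ and $\omega$ to zero exponentially. We will show that this is possible precisely when

$$
\underline u<g-D,\qquad \bar u>g+D,\qquad \kappa<g-D. \tag{6}
$$

In the absence of wind, (6) only requires that $\underline u<g<\bar u$.

### 3.3 Probing and Attitude Extraction

The controller runs in cycles of length $T$, and here $t$ is measured from the start of a cycle. The only quantity inherited from the previous cycle is its final thrust $u_0$. In the first cycle, $u_0=u(0)$. On the intervals $I_j=[j\tau,(j+1)\tau)$, $j=0,\dots,3$, we apply

$$
(u,\omega)=\begin{cases}(u_0,\ 0)&\text{on } I_0,\\ (u_0\pm\rho,\ 0)&\text{on } I_1,\\ (u_0\pm\rho,\ \rho e_1/\tau)&\text{on } I_2,\\ (u_0,\ 0)&\text{on } I_3,\end{cases}
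\qquad
\rho=\min\Big\{1,\ \frac{\bar u-\underline u}2,\ \frac{k_\rho}\tau\int_0^\tau|x_m|\,dt\Big\}. \tag{7}
$$

One sign is chosen per cycle, such that $u_0\pm\rho\in[\underline u,\bar u]$. Throughout the cycle, the controller integrates

$$
\dot G=-S(\omega)G,\qquad \ddot\xi=G^\top b,\qquad G(0)=I,\quad \xi(0)=\dot\xi(0)=0. \tag{8}
$$

At $t=4\tau$, it selects any minimizer $(\alpha,\beta,C)\in\mathbb R^3\times\mathbb R^3\times SO(3)$ of

$$
J=\int_0^{4\tau}\big|x_m-\alpha-\beta t-\tfrac12gt^2e_3-C\xi\big|^2dt. \tag{9}
$$

Eliminating $\alpha$ and $\beta$ by linear least squares leaves Wahba's problem for $C$, which is solved by a singular value decomposition. The data enter through finitely many integrals, so the controller is finite-dimensional. For $t\in[0,T]$ we define

$$
\hat x=\alpha+\beta t+\tfrac12gt^2e_3+C\xi,\qquad \hat v=\dot{\hat x},\qquad \hat R=GC^\top,\qquad \hat n=\hat R^\top e_3. \tag{10}
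$$

These signals are available from $t=4\tau$ on. They satisfy $\dot{\hat v}=ge_3+\hat R^\top b$ and $\dot{\hat R}=-S(\omega)\hat R$.

### 3.4 Position Controller

On $[4\tau,T]$, the thrust and its desired direction are given by

$$
\hat s=\hat v+H(\hat x),\qquad y=K\hat s+\zeta,\qquad \dot\zeta=\gamma\big(\sigma(y)-\zeta\big), \tag{11}
$$

$$
u=|ge_3+\sigma(y)|,\qquad n_d=\big(ge_3+\sigma(y)\big)/u, \tag{12}
$$

with $\zeta(4\tau)=\Pi_M\big(u_0\hat n(4\tau)-ge_3-K\hat s(4\tau)\big)$.

Let $\vartheta$ be any shortest vector such that $\exp(S(\vartheta))\,n_d(4\tau)=\hat n(4\tau)$. Let $\chi$ be a fixed smooth function with $\chi(4\tau)=1$ and $\chi(t)=0$ for $t\ge5\tau$. The angular velocity is

$$
\omega=S(e_3)\hat R\,\dot n_c,\qquad n_c=\exp\big(\chi S(\vartheta)\big)n_d. \tag{13}
$$

Here $\dot n_c$ is computed by the chain rule from $\dot{\hat v}=ge_3+\hat R^\top b$, so no measurement is differentiated.

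Given (6) and a desired rate $\lambda>0$, choose $M>D$ such that $\underline u\le g-M$, $g+M\le\bar u$ and $\kappa<g-M$. The gains, together with some auxiliary constants, are

$$
\begin{aligned}
&m=\tfrac12(D+M),\quad \Delta=m-D,\quad \theta=\frac{\kappa}{g-M},\quad \ell=1+L+6\lambda,\\
&\epsilon=\min\Big\{1,\frac{\Delta}{4\ell}\Big\},\quad k=\frac{\Delta\epsilon}{4m},\quad a_2=\frac3{1-\theta},\quad a_1=6a_2\ell,\\
&\gamma=4a_1,\quad K=\max\Big\{\frac Mk,\ 2a_2\gamma,\ \frac{8\gamma M}{\Delta}\Big\},\\
&\mu=g-M-\kappa,\quad N=1+\bar u+\kappa,\quad \iota=\frac{\mu}{4N},\quad \tau=\frac{c_0\iota}{64\ell N},\quad k_\rho=\frac{64\ell}{c_0\iota\tau^2}.
\end{aligned}\tag{14}
$$

Note that $\theta<1$, $k\le\epsilon/4$, $\iota<1$, $5\tau\le1$ and $L\tau\le c_0/64$.

**Theorem 1.** *Suppose that (6) holds, and let $\lambda>0$. There exists $T_0$, depending only on $g,D,L,\kappa,\underline u,\bar u,\lambda$ and $M$, such that for every $T\ge T_0$ and every $\delta\in\mathcal F(D,L,\kappa)$, the system (3)–(4) with the controller (7)–(14) has the following properties.*

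*Every solution is defined for all $t\ge0$ and satisfies $\underline u\le u\le\bar u$. For each $\bar E>0$ there are $c,\bar\nu>0$ such that every solution with $E(0)\le\bar E$ and $\nu\le\bar\nu$ satisfies*

$$
E(t)+|\omega(t)|\ \le\ c\,\big(e^{-\lambda t}E(0)+\nu\big),\qquad t\ge0. \tag{15}
$$

*In particular, when $\nu=0$, hover at $p_r$ is Lyapunov stable and attracts every solution at the exponential rate $\lambda$.*

The controller does not depend on $\bar E$ or $\delta$, although $c$ and $\bar\nu$ may. The theorem holds for every admissible choice of the sign, the minimizer and $\vartheta$.

**Proof:** We first establish some basic identities. We then prove four lemmas: exact extraction of the attitude, a Lyapunov inequality, a contraction near hover in the presence of perturbations, and global attraction.

Since $|\sigma|\le M$, the thrust respects its limits and $|\zeta|\le M$. With $B=g+\bar u+D$, Assumption 1(a) gives

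$$
\tfrac{d}{dt}|v|\le B+\nu,\qquad |z|\le B. \tag{16}
$$

On a bounded time interval, this bounds in turn $v$, $x$, $\delta$, $b$, $\xi$, $\dot\xi$, $\alpha$, $\beta$, $y$ and $\dot y$. Since $u\ge g-M>0$ in (12) and $|\vartheta|\le\pi$, it also bounds $\omega$. Solutions therefore exist for all time. For fixed $\delta$, these bounds are uniform over $E(0)\le\bar E$ and $\nu\le1$.

By (13), $\dot{\hat n}=(\hat n\times\dot n_c)\times\hat n$. The unit vector $n_c$ solves this equation with the same initial value at $4\tau$, and the equation is locally Lipschitz in $\hat n$. Hence

$$
\hat n=n_c,\qquad |\omega|=|\dot n_c|\qquad\text{on }[4\tau,T]. \tag{17}
$$

In each cycle, define $X=\hat R^\top R$, $\tilde x=\hat x-x$ and $\tilde v=\hat v-v$. Then

$$
\|\dot X\|\le\nu,\qquad \hat n=Xn,\qquad \dot{\tilde v}=(X-I)r+\hat R^\top d_b. \tag{18}
$$

The symbol $O(\cdot)$ denotes a bound whose constant depends only on $g,D,L,\kappa,\underline u,\bar u,\lambda$ and $M$. The constant in $O_T(\cdot)$ may also depend on $T$. Neither depends on $\delta$.

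**Lemma 1.** *If $\nu=0$ and a cycle starts with $E(0)>0$, then $(\hat x,\hat v,\hat R)=(x,v,R)$ throughout that cycle.*

*Proof.* If $\rho=0$, then $x$, $v$ and $\dot v=z$ vanish on $I_0$, contrary to $E(0)>0$. Hence $0<\rho\le1$.

Since $R=GR(0)$, the triple $(x(0),v(0),R(0)^\top)$ gives $J=0$. Every minimizer therefore has $\tilde x=0$ on $[0,4\tau]$. By (18), $X$ is constant and $(X-I)r=0$ on this interval.

The signals $n$ and $\delta(v,R)$ are continuous in time. So the jumps of $r$ at $\tau$ and $3\tau$ are exactly $\mp\rho\, n(\tau)$ and $\pm\rho\, n(3\tau)$, and $X$ fixes both vectors. The angle between $n(\tau)$ and $n(3\tau)$ is $\rho$, so they are linearly independent and $X=I$. By (18), $\tilde x=0$ on the whole cycle. ∎

Next, we introduce the Lyapunov function

$$
W(x,v,z)=a_1|x|+|s|+\frac{a_2}{K}|w|,\qquad s=v+H(x),\qquad w=z+\gamma s. \tag{19}
$$

By (1), $W=O(E)$ and $E=O(W)$.

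**Lemma 2.** *Suppose that $n_c=n_d$ and $|y|\le m$ on a subinterval of $[4\tau,T]$. Suppose also that there are a Lipschitz function $f(t)$ and a function $d(t)\ge0$ such that, with $\hat z=f-y$,*

$$
|\dot f|\le\kappa|\omega|+d,\qquad |\dot{\hat v}-\hat z|\le L|\hat v|+d.
$$

*Then $\hat W=W(\hat x,\hat v,\hat z)$ satisfies*

$$
\dot{\hat W}\le-2\lambda\min\{\hat W,k\}+4a_2d,\qquad |\omega|=O(\hat W+d). \tag{20}
$$

*Proof.* We omit the hats. Write $\dot s=z+\eta$. By (1), $|\eta|\le\ell|v|+d$. Since $\sigma(y)=y$, (11) gives

$$
\dot s=-\gamma s+w+\eta,\qquad \dot y=K(w+\eta),\qquad \dot w=-\dot y+\dot f+\gamma\dot s.
$$

By (12) and (17), $|\omega|\le|\dot y|/(g-M)$. This proves the bound on $\omega$ and shows that $|\dot f|\le\theta|\dot y|+d$. Consequently,

$$
\begin{aligned}
\tfrac d{dt}|x|&\le-|H(x)|+|s|,\\
\tfrac d{dt}|s|&\le-\gamma|s|+|w|+|\eta|,\\
\tfrac d{dt}|w|&\le-K(1-\theta)|w|+2K|\eta|+d+\gamma\big(\gamma|s|+|w|+|\eta|\big).
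\end{aligned}
$$

Using $a_2(1-\theta)=3$ and $a_2\gamma/K\le1/2$, we obtain

$$
\dot W\le-a_1|H|+\big(a_1-\tfrac\gamma2\big)|s|-\tfrac32|w|+3a_2|\eta|+a_2d.
$$

Since $|v|\le|s|+|H|$, we have $3a_2|\eta|\le\frac{a_1}2(|s|+|H|)+3a_2d$. With $\gamma=4a_1$, it follows that

$$
\dot W\le-\tfrac{a_1}2|H|-\tfrac{a_1}2|s|-\tfrac32|w|+4a_2d.
$$

Finally, (1) and $a_1\ge6\lambda$ give $\frac{a_1}2|H|\ge2\lambda\min\{a_1|x|,k\}$. Also, $a_1/2\ge2\lambda$ and $K/a_2\ge2\lambda$. This proves (20). ∎

**Lemma 3.** *There are $E_*>0$ and $c_*\ge2$, independent of $T$ and $\delta$, with the following property. For each $T\ge1$ there are $\nu_T,c_T>0$ such that, if a cycle starts with $E(0)\le E_*$ and $\nu\le\nu_T$, then*

$$
E(t)+|\omega(t)|\le c_*e^{-2\lambda t}E(0)+c_T\nu,\qquad 0\le t\le T. \tag{21}
$$

*Proof.* Write $E_0,x_0,v_0,z_0,R_0,n_0$ for the values at the start of the cycle. We take $E_0$ and $\nu$ small. The smallness required in Steps 1 and 2 does not depend on $T$.

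*Step 1: size of the maneuver.* On $I_0$ we have $z=z_0+O(\nu)$, and $|\dot v-z|\le L|v|+\nu$ as long as $|v|\le1$. Hence $|v|\le2(|v_0|+\tau|z_0|)+O(\nu)<1$, and

$$
\big|x-x_0-v_0t-\tfrac12z_0t^2\big|\le L\tau\big(\tau|v_0|+\tau^2|z_0|\big)+O(\nu).
$$

By (2), the mean of $|x_m|$ over $I_0$ is at least $\frac12c_0\tau^2E_0-O(\nu)$. It is also $O(E_0+\nu)$, so the minimum in (7) is attained by its last entry. Thus

$$
\rho\ge\frac{32\ell}{\iota}E_0-O(\nu),\qquad \rho=O(E_0+\nu). \tag{22}
$$

On $[0,4\tau)$ we have $|z-z_0|\le N\rho+O(\nu)$. Since $4\tau L\le1/2$, integration gives

$$
V:=\max_{[0,4\tau]}|v|\le2E_0+8\tau N\rho+O(\nu)<1. \tag{23}
$$

In particular, $E$, $\omega$ and $r+ge_3$ are all $O(E_0+\nu)$ on $[0,4\tau)$.

*Step 2: accuracy of the extraction.* Since $\|G^\top R-R_0\|\le\nu t$, the triple $(x_0,v_0,R_0^\top)$ gives $J=O(\nu^2)$. Therefore $\|\tilde x\|_{L^2(0,4\tau)}=O(\nu)$.

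Fix smooth functions $\psi_j\ge0$ with unit integral, supported in the interior of $I_j$. Set $\bar r_j=\int\psi_jr\,dt$ and $A=X(0)-I$. Multiplying the last equation of (18) by $\psi_j$ and integrating by parts twice, we find

$$
A\bar r_j=O(\nu). \tag{24}
$$

We claim that

$$
\|A\|\,E_0=O(\nu). \tag{25}
$$

Since $\|A\|\le2$, it suffices to consider $E_0>0$ and $\nu\le c'E_0$, for a small constant $c'$ of our choice. Then (22) gives $\rho\ge16\ell E_0/\iota$.

Let $R_1=\exp(-\rho S(e_1))R_0$, so that $n_1=R_1^\top e_3=n_0\cos\rho-R_0^\top e_2\sin\rho$. We compare the vectors $q_1=(\bar r_1-\bar r_0)/\rho$ and $q_2=(\bar r_3-\bar r_0)/\rho$ with

$$
q_1^\circ=\mp n_0,\qquad q_2^\circ=\frac{-u_0(n_1-n_0)+\delta_0(R_1)-\delta_0(R_0)}{\rho}.
$$

The attitude is within $O(\nu)$ of $R_0$ on $I_0\cup I_1$, and within $O(\nu)$ of $R_1$ on $I_3$. By Assumption 1(b),(c) and (23),

$$
|q_i-q_i^\circ|\le\frac{2LV+O(\nu)}{\rho}\le\frac{4\ell E_0}{\rho}+16\ell N\tau+O(\nu/\rho)\le\iota,
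$$

provided that $c'$ is small.

We have $|q_2^\circ|\le\bar u+\kappa$ and $u_0\ge g-D-E_0$. Since $M>D$, for small $E_0$ and $\rho$ the component of $q_2^\circ$ along the unit vector $R_0^\top e_2\perp n_0$ is at least

$$
u_0\frac{\sin\rho}{\rho}-\kappa\ \ge\ g-M-\kappa=\mu.
$$

Hence $|q_1\times q_2|\ge\mu-2N\iota=\mu/2$. By (24), $Aq_i=O(\nu/\rho)$. Since $X(0)$ is a rotation,

$$
A(q_1\times q_2)=Aq_1\times X(0)q_2+q_1\times Aq_2=O(\nu/\rho).
$$

The basis $(q_1,q_2,q_1\times q_2)$ is bounded and has determinant at least $\mu^2/4$. So $\|A\|=O(\nu/\rho)$, which proves (25).

Since $\bar r_0=-ge_3+O(E_0+\nu)$, (24) and (25) give

$$
Ae_3=O(\nu). \tag{26}
$$

Now (18), (25) and (26) show that $\ddot{\tilde x}=O(\nu)$ on $[0,4\tau]$. Together with the $L^2$ bound, this yields $|\tilde x|+|\tilde v|=O(\nu)$ on that interval.

*Step 3: the feedback phase.* Define

$$
\hat z=ge_3-u\hat n+X\delta_0(R)=Xz-g(X-I)e_3. \tag{27}
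$$

Just before $4\tau$, the vectors $\hat x,\hat v,\hat z$ are $O(E_0+\nu)$, and $|u_0\hat n-ge_3|\le D+|\hat z|$. Hence the projection defining $\zeta(4\tau)$ is inactive, $y(4\tau)=u_0\hat n(4\tau)-ge_3$, and $|y(4\tau)|<m$. It follows that $u$ is continuous at $4\tau$ and that $\vartheta=0$. Thus $\hat n=n_c=n_d$ for the rest of the cycle.

Let $\hat W=W(\hat x,\hat v,\hat z)$. Consider the maximal interval starting at $4\tau$ on which

$$
\hat W<k,\qquad |\hat z|<\Delta,\qquad |v|<1. \tag{28}
$$

On this interval $\sigma(y)=X\delta_0(R)-\hat z$ has norm less than $m$, so $\sigma(y)=y$. Moreover,

$$
\dot{\hat v}=\hat z+X(\delta-\delta_0+d_f)+\hat R^\top d_b .
$$

Lemma 2 therefore applies with $f=X\delta_0(R)$ and $d=L|\tilde v|+(2+\kappa+D)\nu$. With $\tilde V(t)=\max_{[0,t]}|\tilde v|$, it gives

$$
\hat W(t)+|\omega(t)|=O\big(e^{-2\lambda t}E_0+\nu+\tilde V(t)\big). \tag{29}
$$

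By (18), (25) and (26), both $\|X-I\|E_0$ and $|(X-I)e_3|$ are $O_T(\nu)$ on the whole cycle. Then (27) and (29) give $|\dot v|=O(E_0+\tilde V)+O_T(\nu)$, and (18) gives

$$
|\dot{\tilde v}|\le g|(X-I)e_3|+\|X-I\|\,|\dot v|+\nu=O_T(\nu+\tilde V).
$$

By Gronwall's inequality, $\tilde V=O_T(\nu)$, and hence $\tilde x=O_T(\nu)$. Substituting into (29) and using (27), we obtain (21) on the interval under consideration.

The coefficient of $E_0$ in these estimates does not depend on $T$. We can therefore choose $E_*$ independently of $T$, and then $\nu_T$, so that the three quantities in (28) stay below half of their bounds. The interval is then all of $[4\tau,T]$. Since $u$ is continuous from one cycle to the next, the estimate for $E$ also holds at $T$. ∎

We now fix the period. Choose $W_*\in(0,k]$ such that $W\le W_*$ implies $E\le E_*/2$, and set

$$
t_1=2+\frac{2(B+1)}\Delta,\qquad c_1=a_1(B+1)t_1+2+\frac{a_2(B+2\gamma)}K,
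$$

$$
T_0=\max\Big\{\frac{\ln c_*}{\lambda},\ t_1+\frac{c_1+1}{2\lambda W_*}\Big\}.
$$

For $T\ge T_0$ we have $c_*e^{-2\lambda T}\le e^{-\lambda T}\le1/2$. Lemma 3 then gives

$$
E(T)\le e^{-\lambda T}E(0)+c_T\nu\qquad\text{if }E(0)\le E_*\text{ and }\nu\le\nu_T. \tag{30}
$$

**Lemma 4.** *Let $T\ge T_0$ and $\nu=0$. For each $\bar E$ there is an integer $j_0$ such that $E(0)\le\bar E$ implies $E(j_0T)\le E_*/2$.*

*Proof.* Consider a cycle which starts with $E(0)>0$. By Lemma 1 and (17), the estimates are exact and $\dot v=-\sigma(y)+\delta$ on $[1,T]$.

We have $y/K=v+H(x)+\zeta/K$, with $|H(x)+\zeta/K|\le2k\le\epsilon/2$. If $|v|\ge\epsilon$, then $|y|\ge2Kk>m$. Moreover, the cosine of the angle between $y$ and $v$ is then at least $1-2k/\epsilon=1-\Delta/(2m)$. By Assumption 1(a),

$$
\tfrac d{dt}|v|\le D-m+\Delta/2=-\Delta/2\qquad\text{if }t\ge1\text{ and }|v|\ge\epsilon. \tag{31}
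$$

Together with (16) and $T\ge t_1$, this yields

$$
|v(T)|\le\max\{1,\ |v(0)|-1\}. \tag{32}
$$

Suppose now that $|v(0)|\le1$. Then $|v|\le B+1$ throughout the cycle, and $|v|\le\epsilon$ on $[t_1-1,T]$. On the latter interval, $|y|\le2K\epsilon$ and

$$
\dot y=K\big(-\sigma(y)+\delta+H'(x)v\big)+\gamma\big(\sigma(y)-\zeta\big),
$$

where $|\delta+H'(x)v|\le D+\ell\epsilon\le D+\Delta/4$. Hence, whenever $|y|\ge m$,

$$
\tfrac d{dt}|y|\le-\tfrac34K\Delta+2\gamma M\le-\tfrac12K\Delta.
$$

Since $4\epsilon/\Delta\le1$, it follows that $|y|\le m$ on $[t_1,T]$.

Lemma 2 now applies on $[t_1,T]$ with $f=\delta_0(R)$ and $d=0$. At $t_1$ we have $|x|\le|x(0)|+(B+1)t_1$, $|s|\le2$ and $|z|\le B$, so $W(t_1)\le W(0)+c_1$. After $t_1$, the function $W$ is nonincreasing, and it decreases at a rate of at least $2\lambda W_*$ while $W\ge W_*$. By the choice of $T_0$,

$$
W(T)\le\max\{W_*,\ W(0)-1\}. \tag{33}
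$$

By (30), once a cycle starts with $E\le E_*/2$, so do all later cycles. Until then, every cycle starts with $E>0$. By (32), a cycle starts with $|v|\le1$ after at most $\lceil\bar E\rceil$ cycles. At that time $W$ is bounded in terms of $\bar E$, by (16). From then on, (33) applies, and it gives $W\le W_*$ after a bounded number of further cycles. ∎

To complete the proof of the theorem, fix $\delta$ and $\bar E$. We claim that $E(j_0T)\le E_*$ for all solutions with $E(0)\le\bar E$, provided that $\nu$ is small enough.

Otherwise, there is a sequence of such solutions with $\nu\to0$ and $E(j_0T)>E_*$. By the bounds following (16), the plant and controller states are uniformly bounded and equi-Lipschitz on each of the finitely many phases in $[0,j_0T]$. Along a subsequence, these states converge uniformly on each phase. We may also assume that $u_0$, $\rho$, the sign, $(\alpha,\beta,C)$ and $\vartheta$ converge in each cycle.

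The limit solves the differential equations with $\nu=0$, because their right-hand sides are continuous. It also obeys the selection rules:

- $\rho$ and $\zeta(4\tau)$ depend continuously on the data.
- The condition on the sign is closed.
- A limit of minimizers of (9) is a minimizer of the limiting cost.
- The vector $\vartheta$ is characterized by two closed conditions: $\exp(S(\vartheta))n_d=\hat n$, and $|\vartheta|$ equals the angle between $n_d$ and $\hat n$, both at $4\tau$.

The limit is thus an unperturbed solution with $E(0)\le\bar E$ and $E(j_0T)\ge E_*$. This contradicts Lemma 4 and proves the claim.

Choose $\bar\nu\le\min\{1,\nu_T,E_*/(2c_T)\}$ small enough for the claim to hold. If $E(0)\le E_*$, then (30) gives $E(jT)\le E_*$ and $E(jT)\le e^{-\lambda jT}E(0)+2c_T\nu$ for all $j$. Applying (21) in each cycle gives (15).

If $E_*<E(0)\le\bar E$, the same argument applies from time $j_0T$ on. On $[0,j_0T]$, the quantity $E+|\omega|$ is uniformly bounded while $E(0)>E_*$. So (15) holds after enlarging $c$, and the theorem is proved. ∎

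When $\nu=0$, (15) also shows that $\omega$ is integrable. Hence $R$ and $u$ converge to a hover attitude and the corresponding thrust.

### 3.5 Necessity of the Conditions

The next theorem shows that (6) cannot be relaxed by adding sensors or by knowing the aerodynamic force.

**Theorem 2.** *Let $\nu=0$, and suppose that (6) fails. Then there is a $\delta\in\mathcal F(D,L,\kappa)$ with the following property. For any $c,\lambda,\bar E>0$, there is an initial condition with $E(0)\le\bar E$ from which no measurable inputs with $u\in[\underline u,\bar u]$ achieve (15).*

**Proof:** In each case below, $R=I$ is a hover attitude with an admissible thrust. We start with this attitude and thrust, with $v=0$, and with $x=\varepsilon x_*$ for a unit vector $x_*$. Then $E(0)=\varepsilon$.

Suppose that (15) can be achieved for all small $\varepsilon>0$, and fix $t_*$ such that $ce^{-\lambda t_*}\le1/2$. Then $|x(t_*)|\le\varepsilon/2$, and $z$ and $n-e_3$ are $O(\varepsilon)$. In this proof, $O(\cdot)$ refers to the limit $\varepsilon\to0$. It suffices to show that $x_*^\top\dot v\ge-O(\varepsilon^2)$, since this implies the contradictory bound $x_*^\top x(t_*)\ge\varepsilon-O(\varepsilon^2)$.

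If $\bar u\le g+D$, take $\delta=(\bar u-g)e_3$ and $x_*=e_3$. Then $x_*^\top\dot v=\bar u-u\,e_3^\top n\ge0$.

If $\underline u\ge g-D$, take $\delta=(\underline u-g)e_3$ and $x_*=-e_3$. For small $\varepsilon$ we have $e_3^\top n>0$, so

$$
x_*^\top\dot v=u\,e_3^\top n-\underline u\ge-\tfrac12\underline u\,|n-e_3|^2 .
$$

In the remaining case, the first two inequalities of (6) hold and $\kappa\ge g-D>0$, so $D>0$. Take

$$
\delta=\Pi_D\big(-ge_3+(g-D)n\big),\qquad x_*=e_1.
$$

This force belongs to $\mathcal F(D,L,\kappa)$, because $\Pi_D$ is $1$-Lipschitz. Its hover thrust at $R=I$ is $g-D$. Since

$$
|-ge_3+(g-D)n|^2=D^2+g(g-D)|n-e_3|^2,
$$

the projection multiplies its argument by a factor $h=1-O(\varepsilon^2)$. Therefore

$$
\dot v=z=(1-h)ge_3+\big(h(g-D)-u\big)n.
$$

As $z=O(\varepsilon)$, the coefficient of $n$ is $O(\varepsilon)$. Also $e_1^\top n=O(\varepsilon)$, so $e_1^\top\dot v=O(\varepsilon^2)$. ∎

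Two further features of Theorem 1 are unavoidable. First, $c$ must depend on $\bar E$. Indeed, by (16), an unperturbed vehicle starting at rest satisfies $|x(t)|\ge|x(0)|-Bt^2/2$.

Second, the controller must be discontinuous, by the topological argument of Bhat and Bernstein (2000). Let $\nu=0$ and $x(0)=v(0)=0$, and suppose that the closed-loop attitude depends continuously on $(t,R(0))$. For each $t$, the map $R(0)\mapsto R(t)$ is then homotopic to the identity of $SO(3)$, so it has degree one and is onto. Some solution thus has $n(t)=-e_3$, and hence $E(t)\ge e_3^\top z\ge g-D$, although $E(0)\le B$. For large $t$ this contradicts (15).

## 4 Example

The simulations in Roberts and Tayebi (2011) use the force

$$
\delta=-|v-v_w|\,P\,(v-v_w),\qquad P=R^\top\operatorname{diag}(0.02,\,0.02,\,0.01)\,R,\qquad v_w=(10,5,0)^\top,
$$

in SI units. This force violates the assumptions of their theorem. We check that it is covered by Theorem 1.

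Write $P=0.015\,I+P_1$, where $\|P_1\|=0.005$. For $q\ne0$, the Jacobian of $q\mapsto|q|Pq$ is $|q|P+Pqq^\top/|q|$. Its norm is at most $0.04|q|$, and its quadratic form on unit vectors is at least $(0.015-2\cdot0.005)|q|\ge0$. The map is therefore monotone, which gives $v^\top(\delta-\delta_0)\le0$.

Since $|v_w|^2=125$, Assumption 1 holds with

$$
D=0.02\cdot125=2.5,\qquad L=0.5,\qquad \kappa=2\cdot0.005\cdot125=1.25.
$$

For $g=9.81$, condition (6) holds whenever $\underline u<7.31$ and $\bar u>12.31$. This includes the thrust range $[4.71,\,14.91]$ that results from the gains in those simulations. Under the same thrust limits, the proposed controller removes the wind-induced position error exactly, from every initial condition.

## 5 Conclusion

A VTOL UAV subject to an unknown aerodynamic force can be brought to hover from every initial condition using only the GPS position, the accelerometer and knowledge of its angular velocity. The controller has fixed gains, respects the thrust limits, converges at any prescribed exponential rate, and has a linear gain from small perturbations. Condition (6) is necessary and sufficient for this, so the missing attitude, velocity and magnetometer measurements do not reduce the class of vehicles that can be regulated.

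The gains (14) and the period $T_0$ were chosen to simplify the proof. They are very conservative, and no simulations or experiments are reported here. The tolerated perturbation level may depend on the size of the initial error. Torque inputs, limits on the angular velocity, and accelerating references are not treated.
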